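\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}

\title{Short Proofs of the Doubling and Perimeter Bounds for $(\alpha,\beta)$-Covered Domains}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers

\usepackage{amssymb,amsmath}
\newcommand{\bd}{\partial}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Dg}{D_{\mathrm{g}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\maketitle

\begin{abstract}
De~Berg, Bose, and Theocharous recently proved two theorems about $(\alpha,\beta)$-covered domains: the geodesic metric has bounded doubling dimension, and a geodesically convex polygonal region has perimeter at most proportional to its Euclidean diameter. We give short, self-contained proofs of both. The first compares two areas and the second counts crossings with lines. Neither needs a grid, a discrete set of directions, or a decomposition of the domain. Both proofs also improve the dependence on~$\alpha$.
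\end{abstract}

\section{Introduction}

\subparagraph{Motivation and background.}
Shortest-path distances in a polygon can be far from Euclidean. If the polygon has many thin spikes, then its boundary can be arbitrarily long compared to its diameter, and covering a geodesic disk may take arbitrarily many disks of half the radius. Fatness conditions are meant to exclude such shapes. We work with the condition of Efrat~\cite{efrat}. A planar domain~$P$ is \emph{$(\alpha,\beta)$-covered} if each point of~$\bd P$ is a vertex of a \emph{witness triangle}: a triangle inside~$P$ with no angle smaller than~$\alpha$ and no side shorter than $\beta\cdot\diam(P)$.

A metric space is \emph{$c$-doubling} if, for all $r>0$, at most $c$ balls of radius~$r/2$ suffice to cover any ball of radius~$r$. Its doubling dimension is then at most $\log_2 c$. De~Berg, Bose, and Theocharous~\cite{bbt} proved that an $(\alpha,\beta)$-covered domain with the geodesic metric is $c$-doubling for
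\begin{equation}\label{eq:old}
c=\max\left(\left\lceil\tfrac{48}{\sin\alpha}\right\rceil+1,\ \left\lceil\tfrac{16}{\beta\sin\alpha}\right\rceil+1\right)^2 .
\end{equation}
They also proved that $\per(R)=O(\tfrac{1}{\alpha^3\beta})\cdot\diam(R)$ for every geodesically convex polygonal region~$R$ in an $(\alpha,\beta)$-covered polygonal domain. This extends a bound of Bose, Cheong, and Dujmovi\'c~\cite{bcd} on the perimeter of~$P$ itself. The two theorems lead to results on spanners, well-separated pair decompositions, coresets, and closest pairs~\cite{bbt}.

\subparagraph{Previous proofs.}
Both proofs in~\cite{bbt} discretize. The doubling proof centers the covering disks at the points of a fine grid. It then finds a grid point near each point of the domain, through an inradius estimate and a case analysis. The perimeter proof uses another grid and a set of canonical directions. For each cell and each direction, it projects pieces of~$\bd P$ onto the cell boundary with the help of a vertical decomposition. A second charging argument, run in each cell for four types of edges, handles $\bd R\setminus\bd P$. Finite sets of directions also underlie the perimeter estimate of Barles et al.~\cite[Theorem~5.8]{bclm} for sets with the interior cone property.

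\subparagraph{Our contribution.}
We prove both theorems in their full generality, from the single fact that a witness triangle contains a large circular sector.
\begin{itemize}
\item In \autoref{sec:dd} we obtain doubling constant $O(\frac{1}{\alpha\beta^2})$, with an explicit value that is smaller than~\eqref{eq:old} for all $\alpha$ and~$\beta$. Points that are far apart have disjoint sectors near them, and there is only room for a few such sectors.
\item In \autoref{sec:per} we obtain $\per(R)=O(\frac{1}{\alpha^2\beta})\cdot\diam(R)$. Two one-dimensional observations are integrated over all lines, and these replace the cells, the directions, and the edge types.
\end{itemize}
\autoref{sec:opt} is not needed for either theorem. It shows that the worst-case doubling constant is $\Theta(\frac{1}{\alpha\beta})$. We do not revisit the lower bound for locally-fat polygons in~\cite{bbt}.

Our tools are classical. The packing argument is the usual one for spaces with a doubling measure~\cite{cw,heinonen}, and a quadratic lower bound on the area of geodesic disks is known in analysis as intrinsic Ahlfors regularity; see for example~\cite{lz}. Measuring length by counting crossings with lines is Crofton's method~\cite{santalo}, and \autoref{lem:convex} adapts the standard Crofton proof that a convex curve is no longer than any curve enclosing it. Three ideas come from~\cite{bbt}: stepping from an interior point to a nearby boundary point, shooting rays into witness triangles, and applying geodesic convexity only to straight segments.

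\subparagraph{Notation.}
Domains and regions are compact. Throughout, $P$ is an $(\alpha,\beta)$-covered domain and $\Delta:=\diam(P)$, where $\diam$ is the Euclidean diameter. Necessarily $\alpha\leq\pi/3$ and $\beta\leq1$. We write $D(p,r)$ and $\Dg(p,r)$ for the closed Euclidean and geodesic disks with center~$p$ and radius~$r$, so $\Dg(p,r)\subseteq P\cap D(p,r)$. The length of a set~$Y$ is $\|Y\|$, and $\per(R):=\|\bd R\|$. A \emph{$\rho$-sector} is a closed circular sector of angle~$\alpha$ and radius~$\rho$. Its area is~$\alpha\rho^2/2$.

\section{The doubling dimension of $(\alpha,\beta)$-covered domains}
\label{sec:dd}

In this section $P$ may have holes, and we assume no regularity of its boundary.

\begin{theorem}\label{thm:dd}
Under the geodesic metric, every $(\alpha,\beta)$-covered domain is $c$-doubling for $c:=\frac{8}{\alpha}\max(10,1/\beta)^2$.
\end{theorem}
Because $\sin^2\alpha\leq\alpha$, this value is smaller than~\eqref{eq:old}. We first locate the sectors.

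\begin{lemma}\label{lem:sector}
Let $0<\rho\leq\beta\Delta/2$.
\begin{enumerate}[(i)]
\item Every point $p\in\bd P$ is the apex of a $\rho$-sector contained in~$P$.
\item For every point $u\in P$, the disk $\Dg(u,2\rho)$ contains a $\rho$-sector.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $pab$ be a witness triangle. Take the $\rho$-sector with apex~$p$ that has one side along~$pa$ and lies on the same side of~$pa$ as~$b$. A point~$x$ in this sector has $|px|\leq|pa|/2$, hence $|px|\leq|ax|$, and hence $\angle pax\leq\angle apx\leq\alpha$. The angles of $pab$ at $p$ and~$a$ are at least~$\alpha$, so $x$ lies in~$pab$.

(ii) If $D(u,\rho)\subseteq P$, take any $\rho$-sector with apex~$u$. Otherwise a segment in~$P$ of length at most~$\rho$ joins $u$ to a point $p\in\bd P$, and we take the sector at~$p$ given by~(i).
\end{proof}

\begin{proof}[Proof of \autoref{thm:dd}]
Given a disk $\Dg(p,r)$, keep picking points $u_1,u_2,\ldots$ in it, each at geodesic distance more than $r/2$ from all earlier ones. If this process stops, then the disks $\Dg(u_i,r/2)$ cover $\Dg(p,r)$. It thus suffices to show that $N\leq c$ whenever $N$ points have been picked.

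Put $\rho:=\min(r/8,\beta\Delta/2)$. The disks $\Dg(u_i,2\rho)$ are pairwise disjoint, and by \autoref{lem:sector} each contains a $\rho$-sector. They all lie in $P\cap D(p,5r/4)$, which fits in a square of side length $s:=\min(5r/2,\Delta)$. Comparing areas gives $N\cdot\alpha\rho^2/2\leq s^2$. Since $s/\rho\leq\max(20,2/\beta)$, we get $N\leq c$.
\end{proof}

\section{The perimeter of geodesically convex regions}
\label{sec:per}

We now turn to the second theorem of~\cite{bbt}.

\begin{theorem}\label{thm:per}
Suppose that the $(\alpha,\beta)$-covered domain $P$ is polygonal, with holes allowed. If $R\subseteq P$ is geodesically convex and $\bd R\setminus\bd P$ is polygonal, then
\[
\per(R)\ \leq\ \left(\pi+\frac{2\pi(1+2/\beta)}{1-\cos\alpha}\right)\diam(R)\ =\ O\!\left(\frac{1}{\alpha^2\beta}\right)\cdot\diam(R).
\]
\end{theorem}
Let $d:=\diam(R)$, let $K$ be the ordinary convex hull of~$R$, and let $X:=\bd P\cap K$. Note that $\diam(K)=d\leq\Delta$. We will bound $\per(R)$ in terms of~$\|X\|$, and then $\|X\|$ in terms of~$d$.

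Geodesic convexity enters only as follows: a segment in~$P$ with both endpoints in~$R$ lies in~$R$, since it is the unique shortest path between them. In particular, $R$ meets each edge of~$P$ in a convex set, so $\bd R$ is a finite union of (possibly degenerate) segments. The same is true of~$X$.

\subparagraph{Counting crossings.}
Describe a directed line~$\ell$ by its direction $\theta\in[0,2\pi)$ and its signed distance~$t$ from the origin, and use the measure $d\ell=dt\,d\theta$. Every projection of~$K$ has length at most~$d$, so the lines meeting~$K$ have measure at most~$2\pi d$.

Let $Y$ be a finite union of segments, and let $\varphi(p)$ be the direction of the segment through $p\in Y$. If $\theta$ is fixed and $p$ moves along a segment at unit speed, then the coordinate~$t$ of the line through~$p$ changes at rate $|\sin(\theta-\varphi(p))|$. Integrating over~$\theta$ gives, for every measurable set $F$ of pairs $(p,\theta)$,
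\begin{equation}\label{eq:crofton}
\int\#\{p\in\ell\cap Y:(p,\theta)\in F\}\,d\ell\ =\ \int_Y\ \int_{\theta:\,(p,\theta)\in F}|\sin(\theta-\varphi(p))|\,d\theta\,dp .
\end{equation}
When $F$ contains all pairs, this is Crofton's formula $\int\#(\ell\cap Y)\,d\ell=4\|Y\|$.

\subparagraph{Bounding $\per(R)$.}
The first step holds in any polygonal domain, fat or not.

\begin{lemma}\label{lem:convex}
$\per(R)\leq\pi d+\|X\|$.
\end{lemma}
\begin{proof}
Let $\ell$ be a line that meets~$K$ and avoids the vertices of $P$ and~$R$. (The lines through a vertex have measure zero.) If $\ell\cap R$ has $k$ components, then $\ell$ meets $\bd R$ only at their endpoints, of which there are at most~$2k$. By geodesic convexity, $\ell$ must leave~$P$ and re-enter it between any two consecutive components. It does so at points of~$X$, and no point is both an exit and an entry because $\ell$ avoids the vertices of~$P$. Hence $\#(\ell\cap X)\geq2(k-1)$, and so
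\[
\#(\ell\cap\bd R)\ \leq\ 2+\#(\ell\cap X).
\]
Integrating over the lines that meet~$K$ gives $4\,\per(R)\leq4\pi d+4\|X\|$.
\end{proof}

\subparagraph{Bounding $\|X\|$.}
The second step uses the sectors.

\begin{lemma}\label{lem:boundary}
$(1-\cos\alpha)\,\|X\|\leq2\pi d\,(1+2/\beta)$.
\end{lemma}
\begin{proof}
Put $\rho:=\beta\Delta/2$. Call a pair $(p,\theta)$ \emph{free} if the open segment of length~$\rho$ that leaves~$p$ in direction~$\theta$ avoids~$\bd P$. The set $F$ of free pairs is semialgebraic, hence measurable. We apply~\eqref{eq:crofton} to $F$ with $Y=X$.

The points counted on any one line lie in~$K$ and are at least $\rho$ apart, so there are at most $1+d/\rho\leq1+2/\beta$ of them. Thus the left side of~\eqref{eq:crofton} is at most $2\pi d\,(1+2/\beta)$.

Now let $p\in X$ lie in the relative interior of an edge of~$P$. By \autoref{lem:sector}(i), the free directions at~$p$ include an open interval of length~$\alpha$. They include neither direction of the edge. So, for some $\psi\in[0,\pi-\alpha]$, the inner integral in~\eqref{eq:crofton} is at least
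\[
\int_\psi^{\psi+\alpha}\sin\theta\,d\theta\ =\ 2\sin(\psi+\tfrac\alpha2)\sin\tfrac\alpha2\ \geq\ 2\sin^2\tfrac\alpha2\ =\ 1-\cos\alpha .
\]
Thus the right side of~\eqref{eq:crofton} is at least $(1-\cos\alpha)\,\|X\|$.
\end{proof}

Substituting \autoref{lem:boundary} into \autoref{lem:convex} proves \autoref{thm:per}.

\section{The worst-case doubling constant}
\label{sec:opt}

The proof of \autoref{thm:dd} uses one sector per point. For large~$r$ there is room for more, and using them gives the optimal order.

\begin{proposition}
Every $(\alpha,\beta)$-covered domain is $\max(\frac{800}{\alpha},\frac{280}{\alpha\beta})$-doubling. For $\alpha\leq\pi/4$ and $\beta\leq1/16$, there is an $(\alpha,\beta)$-covered simple polygon with doubling constant $\Omega(\frac{1}{\alpha\beta})$.
\end{proposition}
\begin{proof}
We keep the notation from the proof of \autoref{thm:dd}. If $\rho=r/8$, that proof gives $N\leq800/\alpha$. So assume $\rho=\beta\Delta/2<r/8$ and $N\geq2$. Let $k\geq1$ be the least integer with $(5k+2)\rho>r/4$; then $k>r/(28\rho)$. A path from $u_i$ to another picked point contains points at geodesic distance $0,5\rho,\ldots,5(k-1)\rho$ from~$u_i$. The geodesic disks of radius~$2\rho$ around them are disjoint and lie in $\Dg(u_i,r/4)$. We thus obtain $Nk$ disjoint $\rho$-sectors, so $Nk\cdot\alpha\rho^2/2\leq s^2\leq5r\Delta/2$. This gives $N\leq280/(\alpha\beta)$.

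For the lower bound, put $w:=4\beta\tan\alpha\leq1/4$. Let $P$ be the comb with spine $[0,1]\times[0,w]$ and teeth $[2iw,(2i+1)w]\times[0,1]$ for $0\leq i<\lfloor1/(2w)\rfloor$. Each point of a $w\times1$ rectangle is a base vertex of an isosceles triangle in that rectangle with base length~$4\beta$, base angles~$\alpha$, and height~$w/2$. The sides of this triangle have length at least $2\beta\geq\beta\Delta$, so $P$ is $(\alpha,\beta)$-covered. The tips $(2iw,1)$ lie within geodesic distance $3/2$ of the point $(1/2,0)$, and their pairwise geodesic distances exceed $2(1-w)\geq3/2$. Covering them therefore takes $\lfloor1/(2w)\rfloor=\Omega(\frac{1}{\alpha\beta})$ geodesic disks of radius~$3/4$.
\end{proof}

\end{document}
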